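\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Hodge ideals, $V$-filtration, and Akizuki--Nakano vanishing}
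\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Musta\c{t}\u{a} and Popa that expresses the Hodge ideals of a $\QQ$-divisor through the $V$-filtration. It starts from the description of Hodge ideals on a log resolution, and its tools are Akizuki--Nakano vanishing, Grothendieck duality, and Cartan's formula. Saito's results on the compatibility of the Hodge and $V$-filtrations, on which the earlier proofs rest, are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This note derives from a classical vanishing theorem the main result of Musta\c{t}\u{a} and Popa in \cite{MP2}, a formula for Hodge ideals in terms of the $V$-filtration. Their formula refines a result of Saito \cite{Sa3} and extends it to $\QQ$-divisors.

Let $f$ be a nonzero regular function on a smooth complex variety $X$ of dimension $n$. Put $H={\rm div}(f)$ and $Z=H_{\rm red}$, and let $D=\alpha H$, with $\alpha\in\QQ_{>0}$. In \cite{MP1} the $\Dmod_X$-module $\Mmod(f^{-\alpha})=\shO_X(*H)f^{-\alpha}$ is endowed with a Hodge filtration. The Hodge ideals $I_p(D)$ and their variants $I''_p(D)$ are defined by
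$$F_p\Mmod(f^{-\alpha})=I_p(D)\cdot\shO_X(pZ)f^{-\alpha}=I''_p(D)\cdot\shO_X(pH)f^{-\alpha}.$$
(The generator used in \cite{MP2} is $f^{1-\alpha}=f\cdot f^{-\alpha}$; the ideals are the same.) If $\iota\colon X\hookrightarrow X\times\CC$ is the graph of $f$, then $\iota_+\shO_X=\bigoplus_{j\ge0}\shO_X\partial_t^j\delta$ carries the $V$-filtration of Kashiwara and Malgrange. We write $Q_j(x)=x(x+1)\cdots(x+j-1)$, with $Q_0=1$.

\begin{introtheorem}[Musta\c{t}\u{a}--Popa]\label{main}
For every $\alpha\in\QQ_{>0}$ and every $p\ge0$, we have
$$I''_p(D)=\Big\{\sum_{j=0}^pQ_j(\alpha)f^{p-j}v_j~\Big|~\sum_{j=0}^pv_j\partial_t^j\delta\in V^{\alpha}\iota_+\shO_X\Big\}.$$
Consequently $I''_p(D)+(f)=\widetilde I_p(D)+(f)$, where $\widetilde I_p(D)$ is the ideal formed by the coefficients $v_p$ that occur on the right-hand side.
\end{introtheorem}

Theorems A and A$'$ of \cite{MP2} are the cases $\lceil D\rceil=Z$ and $H=Z$. Neither hypothesis is needed, as is already known from \cite{Zh} and \cite{DY}.

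The original proof was streamlined by Zhang \cite[Proposition~3.1]{Zh} and by Jung, Kim, Saito and Yoon \cite[\S2.4]{JKSY}. More general statements are due to Dakin \cite{Da} and to Davis and Yang \cite{DY}. These arguments all start from Saito's formula
$$F_p\iota_+\Mmod=\sum_{i\ge0}\partial_t^i\big(V^0\iota_+\Mmod\cap j_*j^*F_{p-i}\iota_+\Mmod\big),$$
where $\Mmod$ is a Hodge module localized along $f$ and $j$ is the inclusion of $\{t\neq0\}$; see \cite[3.2.3]{Sa1} and \cite[2.8]{Sa2}. Once this is granted, Theorem~\ref{main} amounts to a change of variables, and the deduction in \cite{Zh} is shorter than the present note. However, the formula already asserts that the $V$-filtration determines the Hodge filtration. That it holds for the filtration computed on a log resolution depends on the direct image theorem for mixed Hodge modules.

The simplification offered here is to replace this theory by two lemmas. We use the following two results, neither of which involves the $V$-filtration:
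\begin{enumerate}
\item the description of $F_p\Mmod(f^{-\alpha})$ on a log resolution from \cite{MP1}, which serves as our definition of Hodge ideals;
\item the logarithmic Akizuki--Nakano vanishing theorem.
\end{enumerate}
They are stated in \S\ref{complexes} and \S\ref{degree}. About the $V$-filtration we assume only its uniqueness.

The idea is to replace the exponent $-\alpha$ in (1) by a variable $s$. This produces a submodule $W^\alpha$ of $\shO_X(*H)[s]f^s$, with a filtration $W^\alpha_\bullet$ that specializes at $s=-\alpha$ to the Hodge filtration. A residue computation shows that $W^\alpha=V^\alpha\iota_+\shO_X$. What remains is to see that $W^\alpha_\bullet$ is the filtration by degree in $s$. The obstruction is killed by a power of $s$, by the same residue computation. It lies in a module on which $s$ is injective, by vanishing and duality. Hence it is zero.

Several ingredients are borrowed. Pushing forward $\Dmod[s]$-modules from a resolution, and bounding supports by conormal bundles, goes back to Kashiwara \cite{Ka}. The residue homotopy is a standard tool for logarithmic connections; cf.\ \cite[\S2]{EV}. Complexes closely related to ours are used by Chen and Musta\c{t}\u{a} \cite{CM} to resolve the $V$-filtration in the normal crossing case; they handle direct images by Saito's theory. The reading of Theorem~\ref{main} as evaluation at $s=-\alpha$ is the one in \cite{DY}. To our knowledge, the new step is the proof of Proposition~\ref{strict}.

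\section{Main results}

\subsection{The set-up}\label{setup}
Since the theorem is local, we assume that $X=\Spec R$ has coordinates $x_1,\dots,x_n$, with dual derivations $\partial_1,\dots,\partial_n$, and we identify quasi-coherent sheaves on $X$ with their global sections. Let $\Dmod=\Gamma(X,\Dmod_X)$, $dx=dx_1\wedge\dots\wedge dx_n$, and
$$B=\iota_+\shO_X=\bigoplus_{j\ge0}R\,\partial_t^j\delta,\qquad t\delta=f\delta,\qquad \partial_i\delta=-\partial_i(f)\partial_t\delta .$$
Put $s=-\partial_tt$. The $V$-filtration is the unique exhaustive decreasing filtration $(V^\gamma)_{\gamma\in\QQ}$ of $B$ with the following properties (for the elementary proof of uniqueness, see \cite[3.1.2]{Sa1}):
\begin{enumerate}
\item[i)] For some integer $\ell>0$, it is constant on each interval $\big(\frac i\ell,\frac{i+1}\ell\big]$, with $i\in\ZZ$.
\item[ii)] Each $V^\gamma$ is a finitely generated $\Dmod\langle s,t\rangle$-module.
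\item[iii)] $\partial_tV^\gamma\subseteq V^{\gamma-1}$ and $tV^\gamma\subseteq V^{\gamma+1}$, the latter being an equality if $\gamma>0$.
\item[iv)] $s+\gamma$ is nilpotent on $V^\gamma/V^{>\gamma}$.
\end{enumerate}
Throughout, the index ${>}\gamma$ stands for $\gamma+\epsilon$, with $\epsilon$ a small positive rational number.

Following Malgrange \cite{Ma}, we embed $B$ in the $\Dmod[s]$-module $N=R_f[s]f^s$. Let $t$ act on $N$ by the $\Dmod$-linear bijection $h(s)f^s\mapsto fh(s+1)f^s$, and let $\partial_t$ act as $-st^{-1}$. Then $[\partial_t,t]=1$, the element $f^s$ satisfies the same relations as $\delta$, and induction on $j$ gives
\begin{equation}\label{Q}
\partial_t^jf^s=Q_j(-s)f^{-j}f^s .
\end{equation}
These elements form a basis of $N$ over $R_f$, so $\delta\mapsto f^s$ identifies $B$ with a $\Dmod\langle t,\partial_t\rangle$-submodule of $N$. If $F_pN$ consists of the elements of degree $\le p$ in $s$, then
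\begin{equation}\label{FB}
B\cap F_pN=\bigoplus_{j=0}^pR\,\partial_t^j\delta .
\end{equation}
The commuting operators $f$ and $t-f$ are locally nilpotent on $N/B$, the second because it lowers the degree in $s$. Hence $t$ is locally nilpotent on $N/B$.

\subsection{Logarithmic complexes with a parameter}\label{complexes}
Fix a log resolution $\mu\colon Y\to X$ of $(X,H)$ that is a composition of blow-ups with smooth centers lying over $Z$. Write $G=\mu^*H=\sum a_kE_k$ and $E=\sum E_k$. We keep the names $f$ and $x_j$ for their pull-backs to $Y$, and write $\HH^m$ for hypercohomology on $Y$. This commutes with direct limits, since $Y$ is noetherian.

For an integral divisor $L$ supported on $E$, consider the complex of sheaves of left $\Dmod[s]$-modules, placed in degrees $0,\dots,n$,
$$C(L)=\Dmod[s]\otimes_R\Omega_Y^\bullet(\log E)(-L),$$
with differential
$$\nabla(P\otimes\eta)=P\otimes d\eta+sP\otimes\frac{df}f\wedge\eta-\sum_jP\partial_j\otimes dx_j\wedge\eta .$$
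The monomials in $\partial_1,\dots,\partial_n,s$ form a basis of $\Dmod[s]$ as a right $R$-module. Writing $\xi_j$ for $\partial_j$, we can thus view the sections of $C(L)$ as polynomials whose coefficients are forms:
$$C(L)=\Omega_Y^\bullet(\log E)(-L)[\xi_1,\dots,\xi_n,s],\qquad \nabla=d+\varphi\wedge,\qquad \varphi=s\frac{df}f-\sum_j\xi_jdx_j .$$
Let $F_pC(L)$ be the subcomplex whose $i$-th term consists of the polynomials of total degree $\le p+i-n$. The graded complex $\Gr C(L)$ has the same terms as $C(L)$, with the $\shO_Y[\xi,s]$-linear differential $\varphi\wedge$.

For $\gamma\in\QQ$, we put
$$\Omega^i_\gamma=\Omega^i_Y(\log E)(-\lceil\gamma G\rceil),\qquad C_\gamma=C(\lceil\gamma G\rceil),\qquad C_{-\infty}=\bigcup_\gamma C_\gamma .$$
Since $Y\smallsetminus E=\Spec R_f$ is affine, the hypercohomology of $C_{-\infty}$, and of its filtered and graded pieces, is computed by global sections. The complex $\Gamma(Y,C_{-\infty})$ has a filtered $\Dmod[s]$-linear augmentation onto $N$, given in degree $n$ by
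\begin{equation}\label{aug}
P\otimes h\,dx\longmapsto P(hf^s)\qquad(h\in R_f).
\end{equation}
On associated graded objects, this is the Koszul resolution of $\Gr N=R_f[s]$ given by the regular sequence $\xi_j-s\,\partial_j(f)/f$ in $R_f[\xi,s]$. Therefore
\begin{equation}\label{limit}
\varinjlim_{\gamma\to-\infty}\HH^n(\Gr C_\gamma)=\HH^n(\Gr C_{-\infty})=\Gr N .
\end{equation}
Using (\ref{aug}), we define
$$W^\gamma_p={\rm Im}\big(\HH^n(F_pC_\gamma)\to F_pN\big)\quad\text{and}\quad W^\gamma=\bigcup_pW^\gamma_p={\rm Im}\big(\HH^n(C_\gamma)\to N\big).$$

Setting $s=-\alpha$ in $C_\alpha$ gives a complex $\overline C_\alpha=\Omega_\alpha^\bullet[\xi]$, which we filter in the same way. The map (\ref{aug}) becomes $P\otimes h\,dx\mapsto P(hf^{-\alpha})$. The description of Hodge ideals on a log resolution \cite[Theorem~8.1]{MP1} says that for $\alpha>0$,
\begin{equation}\label{hodge}
F_p\Mmod(f^{-\alpha})={\rm Im}\big(\HH^n(F_p\overline C_\alpha)\to R_ff^{-\alpha}\big).
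\end{equation}
It is stated there for right $\Dmod$-modules, in degrees $-n,\dots,0$. To pass to our notation, trivialize $\omega_X$ by $dx$, replace $\partial_j$ by $-\partial_j$, and shift the indices by $n$. We use nothing else about the Hodge filtration.

\subsection{The filtration by degree in $s$}\label{degree}
The following statement takes the place of Saito's formula.

\begin{proposition}\label{strict}
For every $\gamma\in\QQ$ and every $p$, we have $W^\gamma_p=W^\gamma\cap F_pN$.
\end{proposition}

Its proof combines two lemmas. The first is the residue computation.

\begin{lemma}\label{residue}
The hypercohomology of $C_\gamma/C_{>\gamma}$ is killed by a power of $s+\gamma$, and that of $\Gr C_\gamma/\Gr C_{>\gamma}$ is killed by a power of $s$.
\end{lemma}

\begin{proof}
We pass from $\lceil\gamma G\rceil$ to $\lceil(\gamma+\epsilon)G\rceil$ by adding those $E_k$ for which $\gamma a_k\in\ZZ$. Adding them one at a time, we reduce to proving the two assertions for $C(L)/C(L+E_k)$, where $L$ has coefficient $\gamma a_k$ along $E_k$.

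Near a point of $E_k$, choose coordinates $y_1,\dots,y_n$ such that $E$ is a union of coordinate hyperplanes and $E_k=(y_1=0)$. Let $\theta=y_1\,\partial/\partial y_1$. The contraction $\kappa$ with $\theta$ preserves $C(L)$ and $C(L+E_k)=y_1C(L)$, and Cartan's formula gives
$$\nabla\kappa+\kappa\nabla={\rm Lie}_\theta+\varphi(\theta).$$
Modulo $y_1$ we have $\theta(f)/f\equiv a_k$ and $\theta(x_j)\equiv0$, hence $\varphi(\theta)\equiv a_ks$. The operator ${\rm Lie}_\theta$ kills the standard basis of logarithmic forms, multiplies the monomial equation of $L$ by $\gamma a_k$, and maps $\shO_Y$ into $(y_1)$. It therefore acts on the quotient as $\gamma a_k$.

Thus $a_k(s+\gamma)$ is locally homotopic to zero on $C(L)/C(L+E_k)$. It follows that $s+\gamma$ kills the cohomology sheaves, and $(s+\gamma)^{n+1}$ kills the hypercohomology. On the graded complex the differential is $\varphi\wedge$, so the term ${\rm Lie}_\theta$ is absent and the same argument applies to $a_ks$.
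\end{proof}

For the second lemma we recall the logarithmic Akizuki--Nakano theorem: if $A$ is a $\mu$-ample $\QQ$-divisor on $Y$ whose fractional part is supported on $E$, then
\begin{equation}\label{AN}
R^q\mu_*\Omega_Y^i(\log E)(\lceil A\rceil-E)=0\quad\text{for}\quad i+q>n .
\end{equation}
See \cite[Corollary~2.1.2]{AMPW}, and also \cite[\S6]{EV}. Two proofs are given in \cite{AMPW}, one by a covering argument and one by the method of Deligne and Illusie. Neither uses Hodge modules.

\begin{lemma}\label{vanishing}
For every $\gamma\in\QQ$, the following hold:
\begin{enumerate}
\item[a)] $\HH^{n+1}(F_pC_\gamma)=0$ for all $p$.
\item[b)] Multiplication by $s$ is injective on $\HH^n(\Gr C_\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By our choice of $\mu$, there is a $\mu$-ample divisor $T$ supported on $E$. As $G$ is principal, $A=(\epsilon-\gamma)G+\epsilon^2T$ is $\mu$-ample, and $\lceil A\rceil-E=-\lceil\gamma G\rceil$ for small $\epsilon>0$. Since $X$ is affine, (\ref{AN}) gives $H^q(Y,\Omega^i_\gamma)=0$ for $i+q>n$. Hence a complex whose $i$-th term is a direct sum of copies of $\Omega^i_\gamma$, for every $i$, has no hypercohomology in degrees $>n$. This proves a). It also applies to
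$$K_\gamma:=\Gr C_\gamma/s\Gr C_\gamma=\big(\Omega_\gamma^\bullet[\xi],\ \sigma\wedge\big),\quad\text{where}\quad\sigma=-\sum_j\xi_jdx_j .$$

For b), it suffices to show that $\HH^{n-1}(K_\gamma)=0$. We regard $K_\gamma$ as a twisted Koszul complex on $Y\times\CC^n$. It is exact away from the zero locus of $\sigma$, viewed as a section of the pull-back of $\Omega^1_Y(\log E)$. Let $S=R[\xi]$. Since
$$\mu\times{\rm id}\colon Y\times\CC^n\to X\times\CC^n=T^*X=\Spec S$$
is projective, the $\HH^b(K_\gamma)$ are finitely generated $S$-modules, supported on the image of this zero locus.

We claim that this image has dimension $\le n$. By generic smoothness, we can partition the strata of $(Y,E)$ into finitely many smooth locally closed subsets $Y'$, each mapping smoothly to a smooth locally closed subset $X'\subseteq X$. Suppose that $\sigma$ vanishes at $(y,\xi)$, with $y\in Y'$. The values at $y$ of logarithmic vector fields span the tangent space to the stratum through $y$, so the covector $\xi$ kills $d\mu(T_yY')=T_{\mu(y)}X'$. Thus $(\mu(y),\xi)$ lies in the conormal bundle of $X'$, which has dimension $n$. This proves the claim. As $S$ is regular of dimension $2n$, we deduce that for every $\gamma$,
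\begin{equation}\label{ext}
\Ext^a_S\big(\HH^b(K_\gamma),S\big)=0\quad\text{unless}\quad a\ge n\ge b .
\end{equation}

Now take $\gamma'=\epsilon-\gamma$, so that $\lceil\gamma G\rceil+\lceil\gamma'G\rceil=E$. The wedge product $\Omega^i_\gamma\otimes\Omega^{n-i}_{\gamma'}\to\omega_Y$ is a perfect pairing. Up to signs, it identifies $K_\gamma[n]$ with the dual of $K_{\gamma'}$ with values in $\omega_{Y\times\CC^n}$. The canonical bundle of $\Spec S$ being trivial, Grothendieck duality for $\mu\times{\rm id}$ gives
$$\mathbf R\Gamma(K_\gamma)[n]\simeq\mathbf R{\rm Hom}_S\big(\mathbf R\Gamma(K_{\gamma'}),S\big),$$
and thus a spectral sequence
$$\Ext^a_S\big(\HH^b(K_{\gamma'}),S\big)\Longrightarrow\HH^{n+a-b}(K_\gamma).$$
By (\ref{ext}) for $\gamma'$, we conclude that $\HH^m(K_\gamma)=0$ for all $m<n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strict}]
For every $\lambda\in\QQ$, the kernel of
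$$\HH^n(\Gr C_{>\lambda})\to\HH^n(\Gr C_\lambda)$$
is killed by a power of $s$ by Lemma~\ref{residue}, hence it is zero by Lemma~\ref{vanishing}\,b). The $C_\lambda$ jump only at a discrete set of $\lambda$. Composing these maps and using (\ref{limit}), we see that $\HH^n(\Gr C_\gamma)\to\Gr N$ is injective.

Let $w\in W^\gamma\cap F_pN$ be the image of $c\in\HH^n(F_qC_\gamma)$, with $q>p$. The class of $w$ in $\Gr_qN$ is zero, so by injectivity $c$ maps to zero in $\HH^n(\Gr_qC_\gamma)$. Therefore $c$ lifts to $\HH^n(F_{q-1}C_\gamma)$. Repeating this, we get $w\in W^\gamma_p$. The reverse inclusion holds by definition.
\end{proof}

\subsection{From the log resolution to $V^\alpha\iota_+\shO_X$ and the Hodge ideals}\label{end}
We next identify the modules $W^\gamma$.

\begin{proposition}\label{V}
For every $\gamma>0$, we have $W^\gamma=V^\gamma\iota_+\shO_X$.
\end{proposition}

\begin{proof}
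The $W^\gamma$, for $\gamma\in\QQ$, form a decreasing filtration of $N$ by $\Dmod[s]$-submodules, which is exhaustive since (\ref{aug}) is onto. We check properties i)--iv) of \S\ref{setup} for it.

Property i) holds with $\ell=\prod a_k$. By Proposition~\ref{strict}, the submodule $\Gr W^\gamma$ of $\Gr N$ lies in the image of $\HH^n(\Gr C_\gamma)$, which is finitely generated over $R[\xi,s]$ because $\mu$ is projective. So $W^\gamma$ is finitely generated already over $\Dmod[s]$. Next, the map $P(s)\otimes\eta\mapsto P(s+1)\otimes f\eta$ is an isomorphism of complexes $C_\gamma\to C_{\gamma+1}$, which corresponds to $t$ under (\ref{aug}). Thus for all $\gamma$ we have
$$tW^\gamma=W^{\gamma+1}\quad\text{and}\quad\partial_tW^\gamma=sW^{\gamma-1}\subseteq W^{\gamma-1}.$$
This gives ii) and iii). Property iv) follows from Lemma~\ref{residue}, since $W^\gamma/W^{>\gamma}$ is a subquotient of $\HH^n(C_\gamma/C_{>\gamma})$.

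We now show that $W^\gamma\subseteq B$ for $\gamma>0$. Since $W^\gamma$ is finitely generated and $t$ is locally nilpotent on $N/B$, we have $W^{\gamma+m}=t^mW^\gamma\subseteq B$ for some $m>0$. The image of $W^\gamma$ in $N/B$ is therefore killed by $\partial_t^mt^m=Q_m(-s)$, a polynomial in $s$ whose roots are $\ge0$. Being a quotient of $W^\gamma/W^{\gamma+m}$, it is also killed by a polynomial whose roots are $\le-\gamma<0$. Hence it is zero.

As $\Dmod[s]$ is noetherian, it follows that $(B\cap W^\gamma)_{\gamma\in\QQ}$ satisfies i)--iv). By uniqueness, it is the $V$-filtration of $B$.
\end{proof}

It remains to set $s=-\alpha$.

\begin{proof}[Proof of Theorem~\ref{main}]
The exact sequence
$$0\longrightarrow F_{p-1}C_\alpha\xrightarrow{\ s+\alpha\ }F_pC_\alpha\longrightarrow F_p\overline C_\alpha\longrightarrow0$$
and Lemma~\ref{vanishing}\,a) show that $\HH^n(F_pC_\alpha)\to\HH^n(F_p\overline C_\alpha)$ is surjective. By (\ref{hodge}), it follows that $F_p\Mmod(f^{-\alpha})$ is the image of $W^\alpha_p$ under evaluation at $s=-\alpha$. Propositions~\ref{strict} and \ref{V}, together with (\ref{FB}), give
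$$W^\alpha_p=V^\alpha\iota_+\shO_X\cap\bigoplus_{j=0}^pR\,\partial_t^j\delta .$$
By (\ref{Q}), the value of $\sum_{j=0}^pv_j\partial_t^j\delta$ at $s=-\alpha$ is
$$\Big(\sum_{j=0}^pQ_j(\alpha)f^{p-j}v_j\Big)f^{-p}f^{-\alpha}.$$
This is the formula for $I''_p(D)$. The sum in parentheses is congruent to $Q_p(\alpha)v_p$ modulo $f$, and $Q_p(\alpha)\neq0$, which gives the last assertion.
\end{proof}

\section{Consequences}

\subsection{Multiplier ideals and local vanishing}
The induction in \cite{MP2} begins with the following theorem of Budur and Saito \cite{BS}. Here it is obtained along the way. Another proof without Hodge modules can be found in \cite{CDM}.

\begin{corollary}
For $\alpha\in\QQ_{>0}$ and $h\in\shO_X$, we have $h\delta\in V^\alpha\iota_+\shO_X$ if and only if $h$ lies in the multiplier ideal $\mathcal I\big((\alpha-\epsilon)H\big)$.
\end{corollary}

\begin{proof}
By Propositions~\ref{strict} and \ref{V}, the first condition says that $hf^s\in W^\alpha_0$. The only nonzero term of $F_0C_\alpha$ is $\Omega^n_\alpha=\omega_Y\big(-\lfloor(\alpha-\epsilon)G\rfloor\big)$, and its module of global sections is $\mathcal I\big((\alpha-\epsilon)H\big)\,dx$.
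\end{proof}

\begin{remark}
The vanishing $H^q(Y,\Omega^i_\alpha)=0$ for $i+q>n$, obtained in the proof of Lemma~\ref{vanishing}, is the local vanishing statement \cite[Corollary~C]{MP1} for our resolution. It is deduced there from Saito's strictness theorem.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{V} establishes the existence of the rational $V$-filtration on $\iota_+\shO_X$. The proof of Theorem~\ref{main} then shows that the right-hand side of (\ref{hodge}) does not depend on the choice of $\mu$. One may therefore define Hodge ideals by (\ref{hodge}). Mixed Hodge modules are then needed only to match this definition with the original one, which is done in \cite{MP1}.
\end{remark}

\begin{thebibliography}{AMPW}

\bibitem[AMPW]{AMPW} D.~Arapura, K.~Matsuki, D.~Patel and J.~W{\l}odarczyk, \emph{A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem}, Math. Z. \textbf{303} (2023); numbering as in arXiv:1806.01137.

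\bibitem[BS]{BS} N.~Budur and M.~Saito, \emph{Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. \textbf{14} (2005), 269--282.

\bibitem[CDM]{CDM} Q.~Chen, B.~Dirks and M.~Musta\c{t}\u{a}, \emph{An introduction to $V$-filtrations}, arXiv:2402.07816.

\bibitem[CM]{CM} Q.~Chen and M.~Musta\c{t}\u{a}, \emph{A birational description of the minimal exponent}, arXiv:2502.07233.

\bibitem[Da]{Da} H.~Dakin, \emph{Weight filtration and generating level}, arXiv:2503.14216.

\bibitem[DY]{DY} D.~Davis and R.~Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, Selecta Math. (N.S.) \textbf{32} (2026), article 48.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar \textbf{20}, Birkh\"auser, 1992.

\bibitem[JKSY]{JKSY} S.-J.~Jung, I.-K.~Kim, M.~Saito and Y.~Yoon, \emph{Hodge ideals and spectrum of isolated hypersurface singularities}, Ann. Inst. Fourier \textbf{72} (2022), 465--510.

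\bibitem[Ka]{Ka} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem[Ma]{Ma} B.~Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente}, Ast\'erisque \textbf{101--102} (1983), 243--267.

\bibitem[MP1]{MP1} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), 283--328.

\bibitem[MP2]{MP2} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020), e19.

\bibitem[Sa1]{Sa1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sa2]{Sa2} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sa3]{Sa3} M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

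\bibitem[Zh]{Zh} M.~Zhang, \emph{Hodge filtration and Hodge ideals for $\QQ$-divisors with weighted homogeneous isolated singularities or convenient non-degenerate singularities}, Asian J. Math. \textbf{25} (2021), 641--664.

\end{thebibliography}

\end{document}
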